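\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_{p}}
\newcommand{\intE}{\mathfrak{O}_{E}}
\newcommand{\intF}{\mathfrak{O}_{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\house}[1]{\overline{|#1|}}

\title[Algebraic integers of small house]{Algebraic integers of small house in the splitting field of $X^{p}-a$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime number, $a$ a nonzero rational number, and $E$ the splitting field of $X^{p}-a$. In general $E$ has degree $p(p-1)$, and its radicals span a subring of very large index in its ring of integers. R\'emond's conjecture predicts that the elements of $E$ with no rational power have Weil height bounded below independently of $p$. We prove this for algebraic integers of bounded house. In particular, there is an absolute constant $c>0$ such that every nonzero integer of $E$ of house less than $1+c$ has a rational power. We also obtain an analogue of Loxton's theorem. If $a$ is a $p$th power free integer prime to $p$, then an integer of $E$ is a short sum of radicals whenever its house is small compared with fixed powers of $p$ and of the product of the primes dividing $a$. The proofs combine the congruences satisfied by integers of $E$ at $p$ with the geometry of plane curves over $\Fp$.
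\end{abstract}

\maketitle

\section{Introduction} \label{section_introduction}

The \emph{house} $\house{\beta}$ of an algebraic integer $\beta$ is the largest absolute value of its conjugates, and its logarithm is an upper bound for the absolute logarithmic Weil height $h(\beta)$. Two theorems describe the small elements of cyclotomic fields. Loxton \cite{Loxton} showed that a cyclotomic integer of bounded house is a sum of boundedly many roots of unity. Amoroso and Dvornicich \cite{AD} showed that a nonzero cyclotomic number of sufficiently small height is a root of unity. It is natural to seek counterparts of these results for fields generated by roots of other numbers. R\'emond \cite{Remond} has conjectured that if $\Gamma$ is a subgroup of $\overline{\Q}^{\times}$ of finite rank then the height is bounded away from zero on those nonzero elements of $\Q(\Gamma)$ that have no positive power in $\Gamma$. Cases of this have been proved by Amoroso \cite{Amoroso}, by Plessis \cite{Plessis}, and most recently by Conti, Del Corso, Plessis and Terracini \cite{CDPT}. In all of them, roots are extracted only at a fixed finite set of primes, and the lower bound depends on that set. Mello \cite{Mello} has extended Loxton's method to splitting fields of binomials, but his result concerns the product of the given integer with a factor that depends on the binomial. In this paper we obtain results of both kinds that are uniform in the prime at which roots are extracted.

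Let $p$ be a prime number, let $a \in \Q^{\times}$, and let $E$ be the splitting field of $X^{p}-a$. Call a nonzero algebraic number a \emph{radical} if one of its positive powers is rational. For fixed $a$, R\'emond's conjecture implies that the nonzero elements of $E$ that are not radicals have height at least a positive constant independent of $p$. The strongest bound that we know of in the literature comes from applying Delsinne's relative Lehmer theorem \cite{Delsinne} to the pair $(a^{1/p},\beta)$. It has the shape $h(\beta) \geq c(a)(\log p)^{-\kappa}$, and so tends to zero as $p$ grows. Passing to the house has not helped: Dimitrov's proof of the Schinzel--Zassenhaus conjecture \cite{Dimitrov} gives only $\log \house{\beta} \gg p^{-2}$ here. The difficulty lies in the passage from the pure field $\Q(a^{1/p})$ to its Galois closure. In the pure field the obvious radicals span a subring of index at most $p$ in the ring of integers, but in $E$ the corresponding index is typically divisible by $p^{(p-1)(p-2)/2}$.

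We prove that every nonzero algebraic integer $\beta \in E$ that is not a radical satisfies
\[ h(\beta) \geq c \, \house{\beta}^{\,-C}, \]
with absolute constants $c,C>0$. This settles the house form of the problem for these fields, uniformly in both $p$ and $a$. We also prove that the analogue of Loxton's theorem holds for any prescribed bound on the house, provided that $p \nmid a$ and that $p$ and the product of the primes dividing $a$ are large in terms of that bound. We do not obtain the whole of R\'emond's conjecture for $E$, since we have no bound that is independent of the house or that applies to nonintegral elements. Nor do we obtain Loxton's theorem for fixed $a$ and arbitrarily large house.

We begin in section \ref{section_cyclotomic} with the facts that we need about cyclotomic integers. In section \ref{section_splitting} we attach to each integer of $E$ a $p \times p$ array of rational integers. We show that a twist of this array is orthogonal modulo $p$ to all polynomials of degree at most $p-2$ (proposition \ref{prop_congruences}), and that taking a suitable power makes most of its rows divisible by a large integer (proposition \ref{prop_powers}). In section \ref{section_plane} we show that a sparse array with this orthogonality property is supported on lines (proposition \ref{prop_lines}), and that its entries along such a line cannot all be small (proposition \ref{prop_large_entry}). These results are combined in section \ref{section_main} to give the analogue of Loxton's theorem (theorem \ref{thm_loxton}) and the lower bound for the height (theorem \ref{thm_gap}). Section \ref{section_scope} contains some examples and describes what remains open.

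\section{Small cyclotomic integers} \label{section_cyclotomic}

Following Cassels \cite{Cassels}, for an algebraic number $\beta$ we write $\M(\beta)$ for the mean of $|\beta'|^{2}$ over the conjugates $\beta'$ of $\beta$. If $\beta$ is a nonzero integer in a number field of degree $d$, then the inequality of the arithmetic and geometric means gives
\begin{equation} \label{eq_amgm}
1 \leq |\mathrm{Norm}(\beta)|^{2/d} \leq \M(\beta) \leq \house{\beta}^{\,2}.
\end{equation}
We shall use the theorem of Amoroso and Dvornicich \cite{AD} in its original form: \emph{a nonzero element of a cyclotomic field that is not a root of unity has height at least $(\log 5)/12$.} Note that this constant exceeds $1/8$.

Let $p$ be an odd prime, $\zeta$ a primitive $p$th root of unity, $F=\Q(\zeta)$, and $\lambda = \zeta-1$. Thus $\intF=\Z[\zeta]$ and $p\intF = \lambda^{p-1}\intF$. When convenient we identify $\Fp$ with $\{0,1,\ldots,p-1\}$. Each $A \in \intF$ can be written as $\sum_{i \in \Fp} n_{i}\zeta^{i}$ with $n_{i} \in \Z$, and the $n_{i}$ are unique up to the addition of a constant. The case of prime conductor in Loxton's theorem follows from a formula of Cassels:

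\begin{lemma} \label{lem_representation}
Each $A \in \intF$ has a representation $A = \sum_{i} n_{i}\zeta^{i}$ with $\sum_{i} n_{i}^{2} \leq 2\M(A)$.
\end{lemma}
\begin{proof}
For any representation, the orthogonality of characters gives
\[ (p-1)\M(A) = p\sum_{i} n_{i}^{2} - \Big( \sum_{i} n_{i} \Big)^{2} = \frac{1}{2} \sum_{i,k} (n_{i}-n_{k})^{2}. \]
Hence $\sum_{i}(n_{i}-n_{k})^{2} \leq 2\M(A)$ for some $k$, and we may subtract $n_{k}$ from every coefficient.
\end{proof}

We call two functions on $\Fp$, or on $\Fp^{2}$, with values in $\Fbar$ \emph{orthogonal} if the values of their product sum to zero. A polynomial of degree at most $p-2$ sums to zero over $\Fp$. Comparing dimensions, we obtain the following statement for $0 \leq d \leq p-2$:
\begin{equation} \label{eq_duality}
\begin{gathered}
\text{a function on $\Fp$ is orthogonal to all polynomials of degree at most $p-2-d$} \\
\text{if and only if it is given by a polynomial of degree at most $d$.}
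\end{gathered}
\end{equation}

\begin{lemma} \label{lem_divisibility}
Let $A=\sum_{i} n_{i}\zeta^{i} \in \intF$ and $1 \leq m \leq p-1$. Then $A \in \lambda^{m}\intF$ if and only if the function $i \mapsto n_{i} \bmod p$ is orthogonal to all polynomials of degree less than $m$.
\end{lemma}
\begin{proof}
We have $A = \sum_{k=0}^{p-1} \mu_{k}\lambda^{k}$, where $\mu_{k} = \sum_{i} n_{i}\binom{i}{k}$. Each rational integer $\mu_{k}$ is either prime to $\lambda$ or divisible by $\lambda^{p-1}$. Therefore $\lambda^{m}$ divides $A$ if and only if $p$ divides $\mu_{0}, \ldots, \mu_{m-1}$.
\end{proof}

\begin{lemma} \label{lem_nearly_divisible}
Let $s$ be an integer with $1 \leq s \leq p/10$. If $A \in \lambda^{p-s}\intF$ and $A \notin p\intF$, then $\M(A) \geq p^{12/5}/(16s)$.
\end{lemma}
\begin{proof}
Choose a representation of $A$ as in lemma \ref{lem_representation}. By lemma \ref{lem_divisibility} and \eqref{eq_duality}, the function $i \mapsto n_{i} \bmod p$ is a nonconstant polynomial of degree less than $s$, so no integer occurs more than $s$ times among the $n_{i}$. There are at most $p/(4s)+1$ integers of absolute value less than $p/(8s)$, and these account for at most $p/4+s \leq p/2$ of the $n_{i}$. Hence
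\[ \M(A) \geq \frac{1}{2} \cdot \frac{p}{2} \Big( \frac{p}{8s} \Big)^{2} = \frac{p^{3}}{256 s^{2}}. \]
On the other hand, the norm of $A$ is a nonzero multiple of $p^{p-s}$, so \eqref{eq_amgm} gives $\M(A) \geq p^{9/5}$. The geometric mean of these two bounds is the bound in the statement.
\end{proof}

\section{Integers of the splitting field} \label{section_splitting}

From now on, except in theorem \ref{thm_gap}, we assume that $p$ is odd and that $a>1$ is an integer that is not divisible by the $p$th power of any prime. Let $\alpha$ be the positive real $p$th root of $a$. Then $E=F(\alpha)$ is cyclic of degree $p$ over $F$, with Galois group generated by $\sigma : \alpha \mapsto \zeta\alpha$. Writing $\{x\}$ for the fractional part of $x$, we define for $0 \leq j \leq p-1$
\[ b_{j} = \prod_{q \mid a} q^{\lfloor jv_{q}(a)/p \rfloor}, \qquad \alpha_{j} = \frac{\alpha^{j}}{b_{j}} = \prod_{q \mid a} q^{\{ jv_{q}(a)/p \}}, \qquad t_{j} = \alpha_{j}^{p} \in \Z, \]
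where $q$ runs over the primes dividing $a$. The $\alpha_{j}$ are the usual normalized radicals, which provide local integral bases away from $p$; see G\'omez Ayala \cite{GomezAyala} and Truman \cite[Proposition 3.4]{Truman}. We read their subscripts modulo $p$. They satisfy $\alpha_{j} \geq 1$ and $\alpha_{j}\alpha_{k} \in \Z\alpha_{j+k}$, and they form a basis of $E$ over $F$. Therefore
\[ \Lambda = \bigoplus_{j \in \Fp} \intF\alpha_{j} \]
is an order contained in $\intE$. We write each $\beta \in E$ in the form
\[ \beta = \frac{1}{p}\sum_{j \in \Fp} A_{j}\alpha_{j} \quad \text{with } A_{j} \in F, \]
and call the $A_{j}$ the \emph{coordinates} of $\beta$. Averaging first over the $p$ extensions to $E$ of each complex embedding of $F$, we find that
\begin{equation} \label{eq_parseval}
\M(\beta) = \sum_{j} \M\Big( \frac{A_{j}\alpha_{j}}{p} \Big) = \frac{1}{p^{2}}\sum_{j} \alpha_{j}^{2}\M(A_{j}).
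\end{equation}

\begin{proposition} \label{prop_coordinates}
Let $\beta \in \intE$ have coordinates $A_{j}$.
\begin{enumerate}
\item If $p \nmid a$ then $A_{j} \in \intF$ for all $j$.
\item If $p \mid a$ then $A_{j}\alpha_{j}/p \in \intE$ for all $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases $A_{j}\alpha_{j} = \sum_{k} \zeta^{-jk}\sigma^{k}(\beta)$ lies in $\intE$. Let $v$ be a valuation of $E$ above a prime number $q$, normalized by $v(q)=1$.

Suppose that $p \nmid a$. If $q \nmid a$ then $v(\alpha_{j})=0$, so $v(A_{j}) \geq 0$. If $q \mid a$ then $v(A_{j}) \geq -v(\alpha_{j}) > -1$. In this case $q$ is unramified in $F$, so $v(F^{\times})=\Z$ and again $v(A_{j}) \geq 0$.

Suppose that $p \mid a$. Only $q=p$ requires attention. Then $v(F^{\times}) = \frac{1}{p-1}\Z$, and the numbers $v(\alpha_{j})$ are $0, 1/p, \ldots, (p-1)/p$ in some order. The nonzero terms $A_{j}\alpha_{j}/p$ therefore have distinct valuations, the least of which is $v(\beta) \geq 0$.
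\end{proof}

When $p \nmid a$ the coordinates of an integer need not be divisible by $p$. They are, however, related by congruences.

\begin{proposition} \label{prop_congruences}
Suppose that $p \nmid a$, and let $\beta \in \intE$ have coordinates $A_{j}$.
\begin{enumerate}
\item If $g \in \Z[Y]$ has degree at most $m$, where $0 \leq m \leq p-2$, then
\[ \sum_{j=0}^{p-1} g(j)t_{j}A_{j} \in \lambda^{p-1-m}\intF. \]
\item For any representations $A_{j} = \sum_{i} n_{ij}\zeta^{i}$, the function $w : \Fp^{2} \rightarrow \Fp$ defined by $w(i,j) = t_{j}n_{ij} \bmod p$ is orthogonal to all polynomials in two variables of total degree at most $p-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The polynomial $f(X) = \sum_{j=0}^{p-1} (A_{j}/b_{j})X^{j}$ takes the value $p\sigma^{k}(\beta)$ at the root $\zeta^{k}\alpha$ of $X^{p}-a$. Lagrange interpolation therefore gives
\[ f(X) = \sum_{k} \frac{\sigma^{k}(\beta)}{(\zeta^{k}\alpha)^{p-1}} \prod_{l \neq k} \big( (X-a) + (a-\zeta^{l}\alpha) \big). \]
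Let $v$ be a valuation of $E$ with $v(p)=1$. We have $v(\alpha)=0$. We also have $v(a-\zeta^{l}\alpha) \geq 1/p$, since $(a-\zeta^{l}\alpha)^{p} \equiv a^{p}-a \equiv 0 \pmod{p\intE}$. Hence the coefficient $C_{m}$ of $(X-a)^{m}$ in $f$ satisfies $v(C_{m}) \geq (p-1-m)/p$, and so $(p-1)v(C_{m}) > p-2-m$. As $C_{m} \in F$, it follows that the $\lambda$-adic valuation of $C_{m}$ is at least $p-1-m$. Now
\[ a^{m}C_{m} = \sum_{j=0}^{p-1} \binom{j}{m}\frac{a^{j}}{b_{j}}A_{j}, \qquad \text{and} \qquad \frac{a^{j}}{b_{j}} \equiv \frac{a^{j}}{b_{j}^{p}} = t_{j} \pmod{p}. \]
Since $g$ is an integral linear combination of $\binom{Y}{0}, \ldots, \binom{Y}{m}$, this proves (1).

Taking $g=Y^{m}$ in (1) and applying lemma \ref{lem_divisibility}, we see that $w$ is orthogonal to $X^{k}Y^{m}$ whenever $k \leq p-2-m$. This proves (2).
\end{proof}

We next use the tame ramification at a prime $q$ dividing $a$. Raising to a power of a ramified prime in order to strengthen congruences is a familiar device (see \cite{AD}, for example). Here we need its effect on the individual coordinates.

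\begin{proposition} \label{prop_powers}
Suppose that $p \nmid a$. Let $q$ be a prime dividing $a$, let $\beta \in \intE$, and let $A_{j}$ be the coordinates of $\beta^{q^{14}}$. Then $A_{j} \in q^{9}\intF$ for all but at most $p/32+9$ values of $j$.
\end{proposition}
\begin{proof}
Choose $e$ with $ev_{q}(a) \equiv 1 \pmod{p}$, and put $\varpi = \alpha_{e}$. Then $\varpi^{p}=qu$ and $\varpi^{r} = u_{r}\alpha_{re}$ for $0 \leq r \leq p-1$, where $u$ and the $u_{r}$ are integers prime to $q$. Let $R=\Z_{(q)}[\zeta]$, where $\Z_{(q)}$ is the localization of $\Z$ at $q$. By proposition \ref{prop_coordinates} we have $\beta = f(\varpi)$ for some $f \in R[X]$. Write $f^{q^{14}} = \sum_{n} c_{n}X^{n}$. Differentiating shows that $nc_{n} \in q^{14}R$ for all $n$, and substituting $X=\varpi$ shows that
\[ A_{re} = pu_{r} \sum_{m \geq 0} c_{r+mp}(qu)^{m} \quad \text{for } 0 \leq r \leq p-1. \]
The terms with $m \geq 9$ lie in $q^{9}R$. If $0 \leq m \leq 8$ and $q^{m+6} \nmid r+mp$ then $c_{r+mp} \in q^{9-m}R$, so the term with index $m$ also lies in $q^{9}R$. Thus $A_{re} \in q^{9}R \cap \intF = q^{9}\intF$, unless $q^{m+6}$ divides $r+mp$ for some $m \leq 8$. The number of $r$ for which this happens is at most
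\[ \sum_{m=0}^{8} \Big( \frac{p}{q^{m+6}} + 1 \Big) \leq \frac{p}{32}+9. \qedhere \]
\end{proof}

\section{Sparse functions on the affine plane} \label{section_plane}

The functions $w$ of proposition \ref{prop_congruences} are words in a generalized Reed--Muller code. For the closely related code of the projective plane, Sz\H{o}nyi and Weiner \cite{SW} have shown that words of weight up to a constant times $p^{3/2}$ are supported on few lines. We need a statement of this kind for weights up to a constant times $p^{2}$, and we must allow a positive proportion of the rows to be uncontrolled. Our argument is of Cayley--Bacharach type, in the spirit of Ellia and Peskine \cite{EP}.

It rests on two facts about plane curves. The first is the bound of St\"ohr and Voloch \cite[Theorem 0.1]{SV}: \emph{if $p$ is odd and $f \in \Fp[X,Y]$ is absolutely irreducible of degree $d$, with $1<d<p$, then $f$ has at most $d(p+d-1)/2$ zeros in $\Fp^{2}$.} (Their hypothesis that not every point of the curve is a point of inflection holds automatically when $1<d<p$.) The second is a standard consequence of duality; compare \cite{Hartshorne}.

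\begin{lemma} \label{lem_duality}
Let $f \in \Fbar[X,Y]$ be irreducible of degree $d$, let $Z$ be a finite set of zeros of $f$, and let $\tau \geq 0$ be an integer. If some function $Z \rightarrow \Fbar$ is not the restriction of a polynomial of degree at most $\tau$, then $|Z| \geq d(\tau-d+3)$.
\end{lemma}
\begin{proof}
Let $\mathcal{C}$ be the projective closure of the curve $f=0$. It is an integral curve with dualizing sheaf $\mathcal{O}_{\mathcal{C}}(d-3)$. Let $\mathcal{I}$ be the ideal sheaf of $Z$ in $\mathcal{C}$. Every section of $\mathcal{O}_{\mathcal{C}}(\tau)$ is the restriction of a form of degree $\tau$, so the hypothesis implies that $H^{1}(\mathcal{C},\mathcal{I}(\tau)) \neq 0$. By Serre duality there is a nonzero homomorphism $\mathcal{I}(\tau) \rightarrow \mathcal{O}_{\mathcal{C}}(d-3)$. Both sheaves are torsion free of rank one, so this homomorphism is injective and its cokernel has finite length. Comparing Euler characteristics, we obtain $d\tau - |Z| \leq d(d-3)$.
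\end{proof}

\begin{proposition} \label{prop_lines}
Let $w : \Fp^{2} \rightarrow \Fp$ be orthogonal to all polynomials of degree at most $p-2$. Let $J \subseteq \Fp$ satisfy $|J| \geq 9p/10$, and put
\[ Z = \{ (i,j) \in \Fp \times J \mid w(i,j) \neq 0 \}. \]
Suppose that $Z$ is nonempty and has at most $p/800$ points in each row $\Fp \times \{j\}$. Then there are an integer $D \geq 1$ and pairwise disjoint subsets $Z_{1}, \ldots, Z_{D}$ of $Z$ such that, for each $k$:
\begin{enumerate}
\item $|Z_{k}| \geq 17p/20$, and $Z_{k}$ has at most one point in each row;
\item there are $P,Q \in \Fp[Y]$ of degree less than $D$ such that $Q(j) \neq 0$ and $w(i,j) = P(j)/Q(j)$ for all $(i,j) \in Z_{k}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that the hypotheses force $p \geq 800$. Let $\Phi \in \Fbar[X,Y]$ be a nonzero polynomial of least degree that vanishes on $Z$, and let $D$ be its degree. By minimality $\Phi$ is squarefree. Counting coefficients shows that $D \leq \sqrt{2|Z|} \leq p/20$.

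Let $f$ be an irreducible factor of $\Phi$, of degree $d$, and put $G = \Phi/f$. The set
\[ Z_{f} = \{ z \in Z \mid G(z) \neq 0 \} \]
consists of zeros of $f$, and is nonempty by the minimality of $D$. The sets $Z_{f}$ belonging to different factors are disjoint. Let $\Pi(Y) = \prod_{j \notin J} (Y-j)$. The function $wG\Pi$ on $\Fp^{2}$ has support exactly $Z_{f}$, and it is orthogonal to all polynomials of degree at most
\[ \tau = (p-2) - (D-d) - (p-|J|) = |J|-D+d-2. \]
Therefore these polynomials do not give every function on $Z_{f}$, and lemma \ref{lem_duality} yields
\begin{equation} \label{eq_many_points}
|Z_{f}| \geq d(|J|-D+1) \geq \frac{17}{20}dp.
\end{equation}

If $f$ were not proportional to a polynomial over $\Fp$, then $Z_{f}$ would lie in the intersection of two distinct conjugate curves, and B\'ezout's theorem would give $|Z_{f}| \leq d^{2}$. If $f$ were defined over $\Fp$ with $d>1$, then the St\"ohr--Voloch bound would give $|Z_{f}| \leq d(p+d-1)/2$. Since $d \leq p/20$, both possibilities contradict \eqref{eq_many_points}. After scaling, we may therefore assume that $\Phi$ is a product of $D$ linear factors over $\Fp$. We take $Z_{1}, \ldots, Z_{D}$ to be the corresponding sets $Z_{f}$. By \eqref{eq_many_points} none of these is contained in a row. Hence each line $f=0$ has an equation $X=\ell(Y)$ with $\deg \ell \leq 1$, and (1) follows.

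Fix a factor $f$. The function $j \mapsto \sum_{i} w(i,j)G(i,j)$ is orthogonal to all polynomials in $Y$ of degree at most $p-2-(D-1)$. By \eqref{eq_duality} it is given by a polynomial $P$ of degree at most $D-1$. If $(i,j) \in Z_{f}$ then the only nonzero term in the sum defining $P(j)$ is $w(i,j)G(\ell(j),j)$. Thus (2) holds with $Q(Y) = G(\ell(Y),Y)$.
\end{proof}

We now take account of the twist by $t_{j}$. If $x = n\alpha_{j}$ with $n \in \Z$, then $x^{p}$ is a rational integer congruent to $nt_{j}$ modulo $p$. The next proposition shows that such residues cannot follow a rational function of small degree unless some $x$ is large.

\begin{proposition} \label{prop_large_entry}
Suppose that $p \nmid a$. Let $J' \subseteq \Fp$ satisfy $|J'| \geq 3p/4$, let $D \geq 1$, and let $P,Q \in \Fp[Y]$ have degree less than $D$. Suppose that for each $j \in J'$ we have $Q(j) \neq 0$, and that we are given a nonzero $x_{j} \in \Z\alpha_{j}$ such that $x_{j}^{p} \bmod p = P(j)/Q(j)$. Then there is some $j \in J'$ with
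\[ x_{j}^{2} \geq \frac{p}{8D}\,\alpha_{2j}. \]
\end{proposition}
\begin{proof}
The real numbers $|x_{j}|$ are distinct, because the $\alpha_{j}$ are linearly independent over $\Q$. Let $j$ be the index of the largest. The set $U$ of $u \in \Fp$ for which $j+u$ and $j-u$ both lie in $J'$ contains $0$ and has at least $p/2$ elements. For $u \in U$ put
\[ y_{u} = \frac{x_{j+u}x_{j-u}}{\alpha_{2j}}. \]
This is a nonzero rational integer, and $|y_{u}| < y_{0}$ when $u \neq 0$. We must show that $y_{0} \geq p/(8D)$. Raising the definition of $y_{u}$ to the $p$th power and reducing modulo $p$, we obtain
\[ t_{2j}\,y_{u} \bmod p = \frac{P(j+u)P(j-u)}{Q(j+u)Q(j-u)}, \]
and $t_{2j}$ is prime to $p$.

Regard the right hand side as a rational function of $u$. If it is constant, then for any nonzero $u \in U$ the integer $y_{0}-y_{u}$ is a positive multiple of $p$ that is less than $2y_{0}$, and so $y_{0}>p/2$. If it is not constant, then it takes each value at most $2D$ times on $U$. The integers $y_{u}$ take at most $2y_{0}$ values, so in this case $p/2 \leq |U| \leq 4Dy_{0}$.
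\end{proof}

\section{Integers of small house} \label{section_main}

In this section we prove our two theorems. Both are deduced from the following criterion for an integer to lie in $\Lambda$. The parameters $N$ and $T$ measure two ways in which most rows of its array can be forced to be sparse: the coordinates may have a large common factor, or the radicals $\alpha_{j}$ may be large.

\begin{proposition} \label{prop_criterion}
Suppose that $p \nmid a$, and let $\beta \in \intE$ have coordinates $A_{j}$. Let $N$ be a positive integer prime to $p$, and let $T \geq 1$. Suppose that
\begin{equation} \label{eq_good_rows}
A_{j} \in N\intF, \qquad \alpha_{j} \geq T, \qquad \alpha_{2j} \geq T
\end{equation}
for at least $19p/20$ values of $j \in \Fp$. If
\[ \M(\beta) \leq 10^{-5}\min\{ N^{2}T, \, p^{2/5} \} \]
then $\beta \in \Lambda$.
\end{proposition}
\begin{proof}
We have to show that $A_{j} \in p\intF$ for every $j$. By \eqref{eq_parseval}, there are at most $p/20$ values of $j$ with $\alpha_{j}^{2}\M(A_{j}) > 20p\,\M(\beta)$. Let $J$ be the set of all other $j$ that satisfy \eqref{eq_good_rows}, so that $|J| \geq 9p/10$. For $j \in J$ we apply lemma \ref{lem_representation} to $A_{j}/N$. This gives $A_{j} = \sum_{i} Nm_{ij}\zeta^{i}$ with $m_{ij} \in \Z$ and
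\begin{equation} \label{eq_row_bound}
\sum_{i} (m_{ij}\alpha_{j})^{2} \leq \frac{40p\,\M(\beta)}{N^{2}} \leq \frac{Tp}{2500}.
\end{equation}
Since $\alpha_{j}^{2} \geq T$, at most $p/2500$ of the $m_{ij}$ are nonzero for each $j \in J$. Choose arbitrary representations of the remaining $A_{j}$, and form the function $w$ of proposition \ref{prop_congruences}. Thus $w(i,j) = Nt_{j}m_{ij} \bmod p$ for $j \in J$.

Suppose that $w$ does not vanish on $\Fp \times J$. Then proposition \ref{prop_lines} provides disjoint sets $Z_{1}, \ldots, Z_{D}$. By \eqref{eq_row_bound}, there is some $k$ for which the sum of $(m_{ij}\alpha_{j})^{2}$ over $(i,j) \in Z_{k}$ is at most $Tp^{2}/(2500D)$. For $(i,j) \in Z_{k}$ write $x_{j} = m_{ij}\alpha_{j}$. This defines a nonzero element of $\Z\alpha_{j}$ for at least $17p/20$ values of $j$, and
\[ x_{j}^{p} \bmod p = \frac{w(i,j)}{N} = \frac{P(j)}{NQ(j)} \]
with $P$ and $Q$ of degree less than $D$. At most $p/10$ of the $x_{j}$ satisfy $x_{j}^{2} > Tp/(250D)$. Discarding these leaves a set $J'$ of at least $3p/4$ indices. By proposition \ref{prop_large_entry} there is some $j \in J'$ with
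\[ \frac{Tp}{8D} \leq \frac{p}{8D}\,\alpha_{2j} \leq x_{j}^{2} \leq \frac{Tp}{250D}, \]
which is absurd. Therefore $w$ vanishes on $\Fp \times J$, and so $A_{j} \in p\intF$ for all $j \in J$.

Now let $S$ be the set of $j$ with $A_{j} \notin p\intF$, and let $s=|S|$. We have shown that $s \leq p/10$. Suppose that $s \geq 1$, and let $j \in S$. Applying part (1) of proposition \ref{prop_congruences} to $g(Y) = \prod_{k \in S,\, k \neq j}(Y-k)$, which has degree $s-1$, we find that $A_{j} \in \lambda^{p-s}\intF$. Lemma \ref{lem_nearly_divisible} and \eqref{eq_parseval} then give
\[ \M(\beta) \geq \frac{1}{p^{2}}\sum_{j \in S} \M(A_{j}) \geq \frac{p^{2/5}}{16}, \]
contrary to hypothesis. Hence $S$ is empty.
\end{proof}

Taking $N=1$, we obtain our analogue of Loxton's theorem. Let $\rho$ denote the product of the distinct primes dividing $a$.

\begin{theorem} \label{thm_loxton}
Suppose that $p \nmid a$, and let $\beta \in \intE$ satisfy
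\[ \M(\beta) \leq 10^{-5}\min\{ \rho^{1/100}, \, p^{2/5} \}. \]
Then $\beta \in \Lambda$, and $\beta$ is a sum of at most $2\M(\beta)$ radicals of the form $\pm\zeta^{i}\alpha_{j}$. In particular, these conclusions hold if $\house{\beta}^{\,2}$ satisfies the same bound.
\end{theorem}
\begin{proof}
We may assume that $\beta \neq 0$. Then $\M(\beta) \geq 1$, so certainly $p \geq 200$. Put $T = \rho^{1/100}$, and let $B$ be the set of $j \in \Fp$ with $\alpha_{j}<T$; note that $0 \in B$. For each prime $q$ dividing $a$, the numbers $\{ jv_{q}(a)/p \}$ with $j \in B$ are distinct nonnegative multiples of $1/p$, so their mean is at least $(|B|-1)/(2p)$. Averaging $\log \alpha_{j}$ over $B$, we obtain
\[ \frac{|B|-1}{2p}\log\rho < \log T, \]
and so $|B| < p/50+1$. The number of $j$ with $j \in B$ or $2j \in B$ is thus at most $p/25+2 \leq p/20$. Proposition \ref{prop_criterion}, with $N=1$, shows that $\beta = \sum_{j} c_{j}\alpha_{j}$ with $c_{j} \in \intF$. Write $c_{j} = \sum_{i} n_{ij}\zeta^{i}$ as in lemma \ref{lem_representation}. By \eqref{eq_parseval} we have
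\[ \sum_{i,j} |n_{ij}| \leq \sum_{i,j} n_{ij}^{2} \leq 2\sum_{j} \M(c_{j}) \leq 2\M(\beta). \]
The last assertion follows from \eqref{eq_amgm}.
\end{proof}

When $\rho$ is small we make $N$ large instead, at the cost of replacing $\beta$ by a bounded power. Put $\rho_{0} = (2 \cdot 10^{5})^{100}$ and $K = \rho_{0}^{14}$.

\begin{proposition} \label{prop_single_term}
Suppose that $p \geq 10^{14}$. There is an integer $n$ with $1 \leq n \leq K$, depending only on $p$ and $a$, that has the following property: if $\beta \in \intE$ and $\M(\beta^{n})<2$, then $\beta^{n} \in F\alpha_{j}$ for some $j$.
\end{proposition}
\begin{proof}
Let $A_{j}$ denote the coordinates of $\beta^{n}$. It is enough to choose $n$ so that the condition $\M(\beta^{n})<2$ forces every term $A_{j}\alpha_{j}/p$ to be an algebraic integer. Indeed, each nonzero term then contributes at least $1$ to the sum in \eqref{eq_parseval}, so there can be at most one of them.

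If $p \mid a$ then we may take $n=1$, by proposition \ref{prop_coordinates}. Suppose that $p \nmid a$, and note that $10^{-5}p^{2/5} \geq 2$. If $\rho \geq \rho_{0}$ then we may take $n=1$, by theorem \ref{thm_loxton}. Otherwise, let $q$ be a prime dividing $a$ and take $n=q^{14} \leq K$. Since $p/32+9 \leq p/20$, proposition \ref{prop_powers} shows that $\beta^{n}$ satisfies \eqref{eq_good_rows}, with $N=q^{9}$ and $T=1$, for at least $19p/20$ values of $j$. We have $10^{-5}N^{2} \geq 10^{-5} \cdot 2^{18} > 2$, so proposition \ref{prop_criterion} gives $\beta^{n} \in \Lambda$.
\end{proof}

We can now prove the lower bound for the height, with no restriction on $p$ or $a$.

\begin{theorem} \label{thm_gap}
There are effectively computable absolute constants $c,c',C>0$ with the following property. Let $p$ be any prime number, let $a \in \Q^{\times}$, and let $\beta$ be a nonzero algebraic integer in the splitting field of $X^{p}-a$. If no positive power of $\beta$ is rational, then
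\[ h(\beta) \geq c\,\house{\beta}^{\,-C} \qquad \text{and} \qquad \house{\beta} \geq 1+c'. \]
\end{theorem}
\begin{proof}
Write $H = \house{\beta}$, so that $H \geq 1$ and $h(\beta) \leq \log H$. The second inequality therefore follows from the first.

If $p<10^{14}$ then $\beta$ has bounded degree and is not a root of unity, so the theorems of Northcott and Kronecker give an effective positive lower bound for $h(\beta)$. If $a$ is a $p$th power in $\Q$ then the splitting field is cyclotomic, and the theorem of Amoroso and Dvornicich applies. In the remaining cases we may multiply $a$ by a $p$th power so as to satisfy the assumptions of section \ref{section_splitting}. Let $n$ be as in proposition \ref{prop_single_term}, and suppose that
\[ h(\beta) < \frac{1}{16nH^{2n}}. \]
Since $n \leq K$, it suffices to deduce that some positive power of $\beta$ is rational.

For each conjugate $\beta'$ of $\beta$ we apply the inequality $e^{y} \leq 1+ye^{y}$ with $y = 2n\log\max\{1,|\beta'|\}$. As $\beta$ is an algebraic integer, the mean of these values of $y$ is $2nh(\beta)$. Hence
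\[ \M(\beta^{n}) \leq 1+2nH^{2n}h(\beta) < 2. \]
By proposition \ref{prop_single_term} we have $\beta^{n} = \gamma\alpha_{j}$ for some $j$ and some $\gamma \in F^{\times}$. Every automorphism $\tau$ of $F$ extends to an automorphism of $E$ that fixes $\alpha$, and so
\[ h\big( \tau(\gamma)/\gamma \big) = h\big( \tau(\beta^{n})/\beta^{n} \big) \leq 2nh(\beta) < \frac{1}{8}. \]
By the theorem of Amoroso and Dvornicich, $\tau(\gamma)/\gamma$ is a root of unity in $F$, so its order divides $2p$. Therefore $\gamma^{2p}$ is fixed by every $\tau$, and $\beta^{2pn} = \gamma^{2p}t_{j}^{2}$ is rational.
\end{proof}

We have made no attempt to optimize the constants. For $a=2$ and $p \geq 10^{14}$ we may take $n=2^{14}$. If $\log\house{\beta} < 2^{-18}$ then $\M(\beta^{n}) < e^{1/8} < 2$ and $2nh(\beta) < 1/8$, so the end of the proof applies. Thus for these $p$ every nonzero integer of $\Q(\zeta,2^{1/p})$ that is not a radical has house greater than $1+2^{-18}$.

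\section{The scope of the results} \label{section_scope}

If $\Lambda$ were equal to $\intE$ then both theorems would follow quickly from \eqref{eq_parseval} and the cyclotomic case. When $p \nmid a$ this is far from true. We saw in the proof of proposition \ref{prop_congruences} that $v(\alpha-a) \geq 1/p$ for every valuation $v$ with $v(p)=1$. It follows that $(\alpha-a)^{m}/\lambda^{m-1}$ is an algebraic integer for $1 \leq m \leq p-1$, and so $[\intE : \Lambda]$ is divisible by $p^{(p-1)(p-2)/2}$. Theorem \ref{thm_loxton} says that, when $p$ and $\rho$ are large, none of the many nontrivial cosets of $\Lambda$ in $\intE$ contains a small element.

The term involving $p$ cannot be removed from the hypothesis of that theorem. Suppose that $a \equiv 1 \pmod{p^{2}}$. The numbers $\zeta^{l}\alpha-1$ are congruent to one another modulo $\lambda$ and have product $a-1$, so they are all divisible by $\lambda$. Hence $(\alpha-1)/\lambda$ is an integer lying outside $\Lambda$, and
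\[ \M\Big( \frac{\alpha-1}{\lambda} \Big) = \frac{(1+\alpha^{2})(p+1)}{12}. \]
For large $p$ we may take $a$ to be a prime between $2^{p-1}$ and $2^{p}$. Then $\rho$ is exponentially large in $p$, while the displayed quantity is less than $p$. In particular, the exponent $2/5$ cannot be replaced by any number greater than $1$.

Three questions are left open by our method. The first is whether the integers of $E$ of bounded house are sums of boundedly many radicals when $a$ is fixed, the bound is arbitrary, and $p$ is large. In that situation we cannot show that the array of coordinates is sparse, so proposition \ref{prop_lines} is not available. The second is whether the factor $\house{\beta}^{\,-C}$ and the assumption of integrality can be removed from theorem \ref{thm_gap} when $a$ is fixed, as R\'emond's conjecture predicts. Our proof needs the array of $\beta^{n}$ to consist of small integers, and a bound on the height alone ensures neither that its entries are small nor that they are integers. The third is whether the theorems extend to binomials of composite degree, for which the array is no longer a function on a plane over a field.

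\end{document}
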